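# A short proof of the frequency-explicit bound for scattering by finely-layered obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Helmholtz transmission problems whose coefficients are monotone in one spatial direction and merely bounded in the others. Chaumont-Frelet and Spence proved that these problems are well posed at large frequency, with a frequency-explicit bound that is uniform over the class. We give a short, self-contained proof. It works in a slab instead of a ball, and it replaces the Morawetz identity and the smoothing of the coefficients by one change of variables. The proof applies at every frequency, and its constant does not depend on the coefficients at all. We then recover the associated homogenization estimate, without assuming that the periodic pattern is piecewise smooth.

## 1. Introduction

### 1.1. The Helmholtz transmission problem

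Let $d\ge2$ and $k>0$. We write $x=(x',x_d)$, $B_R=\{|x|<R\}$ and $\Gamma_R=\partial B_R$. The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)_\Omega$ and $\|\cdot\|_\Omega$, with no subscript when $\Omega$ is the whole space. We set
$$\|v\|_{H^1_k(\Omega)}^2:=\|\nabla v\|_\Omega^2+k^2\|v\|_\Omega^2,$$
and write $\|\cdot\|_*$ for the norm dual to $\|\cdot\|_{H^1_k(B_R)}$. The symbol $\preceq$ compares symmetric matrices as quadratic forms.

Let $\mathrm{DtN}_k$ be the Dirichlet-to-Neumann map on $\Gamma_R$ for exterior solutions of $\Delta u+k^2u=0$ that are outgoing, i.e., satisfy the Sommerfeld radiation condition.

**Definition 1.1 (Transmission problem).** Let $R>R_0>0$. Let $\mathsf A\in L^\infty(\mathbb R^d)$ be real, symmetric and uniformly positive definite, and let $n\in L^\infty(\mathbb R^d)$ satisfy $n\ge n_{\min}>0$. Suppose that $\mathsf I-\mathsf A$ and $1-n$ have compact support in $B_{R_0}$. Given a bounded antilinear functional $F$ on $H^1(B_R)$, find $u\in H^1(B_R)$ such that, for all $w\in H^1(B_R)$,
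$$b(u,w):=(\mathsf A\nabla u,\nabla w)_{B_R}-k^2(nu,w)_{B_R}-\langle \mathrm{DtN}_ku,w\rangle_{\Gamma_R}=F(w).\tag{1.1}$$
When this problem is well posed, $C_{\rm sol}$ is the best constant in $\|u\|_{H^1_k(B_R)}\le C_{\rm sol}\|F\|_*$.

### 1.2. Main result I: well-posedness and a frequency-explicit bound

#### 1.2.1. Statement of the result

**Condition 1.2.** The entries $\mathsf A_{d\ell}$ vanish for $\ell<d$. For almost every $\lambda>1$ and almost every $x$,
$$\mathsf A(x',\lambda x_d)\preceq \mathsf A(x)\qquad\text{and}\qquad n(x',\lambda x_d)\ge n(x).\tag{1.2}$$

In [6, Condition 1.2] the monotonicity is written with vertical translations. Applying it to pairs of points on the same side of $\{x_d=0\}$ gives (1.2), by Fubini's theorem. Letting $\lambda\to\infty$ in (1.2) shows that
$$\mathsf A\succeq \mathsf I\qquad\text{and}\qquad n\le1.\tag{1.3}$$

**Theorem 1.3 (Well-posedness).** *There is an absolute constant $C_1$ with the following property. If Condition 1.2 holds, then for every $k>0$ the problem (1.1) has a unique solution, and*
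$$C_{\rm sol}\le 1+2C_1(1+kR_0)\max\{kR,1\}^2=:C_{\rm layer}.\tag{1.4}$$
*If $F(w)=(f,w)_{B_R}$ with $f\in L^2(B_R)$, then*
$$\|u\|_{H^1_k(B_R)}\le C_1(1+kR_0)\max\{kR,1\}^2\,k^{-1}\|f\|_{B_R}.\tag{1.5}$$

Chaumont-Frelet and Spence [6, Theorems 1.4 and 1.5] prove these bounds for $kR_0\ge C_{\rm wave}$, with an extra factor $1/n_{\min}\ge1$ in (1.4). Theorem 1.3 contains both of their results, with $C_{\rm wave}=1$.

#### 1.2.2. Discussion of the novelty and context of the proof

The only earlier proof we know is that of [6]. It applies a variable-coefficient Morawetz identity in $B_R$, with a vector field that passes from $x_de_d$ near the obstacle to $x$ far away. The terms created by this transition are handled by four lemmas of Chandler-Wilde, Spence, Gibbs and Smyshlyaev [5], and the terms on $\Gamma_R$ by a further inequality for outgoing solutions. The identity needs smooth coefficients. These are therefore flattened near $\{x_d=0\}$, mollified, and recovered by an approximation argument from [7]. We use none of these steps.

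Our starting point is the method of Chandler-Wilde and Monk [4] for unbounded rough surfaces, extended to penetrable layers in [2, 9]. It uses the multiplier $x_d\partial_du$ in a slab and the Fourier transform outside the slab. In [4] the Dirichlet condition then controls $u$ in $L^2$ of the entire slab. No such bound is possible here, because Condition 1.2 includes free space. The obstruction comes from waves travelling almost parallel to the slab.

Two elementary observations make the slab method work.

- **Rough coefficients.** Comparing the energy of $u$ with that of a stretched copy of $u$ gives the required Rellich inequality directly (Lemma 2.1). One-sided dilations were used similarly for Pohozaev inequalities by Ros-Oton and Serra [13].
- **Grazing waves.** Green's identity controls the traces of $u$ on the faces of the slab, but with a Fourier weight that vanishes at grazing frequencies. The reciprocal of this weight is locally integrable, so the traces are still controlled on bounded sets (Lemma 2.2). This rests on the Agmon–Hörmander trace estimate [1]. For trace norms with this weight, see also [3].

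The Poincaré inequality in $x_d$ plays the same role as in [4, 5], and the passage from $L^2$ data to general data follows [4]. What is new is the combination of these ideas into a direct proof for bounded obstacles with $L^\infty$ coefficients.

#### 1.2.3. Outline of the proof of Theorem 1.3

We first add a small absorption, so that the problem can be posed in $H^1(\mathbb R^d)$. The stretching argument bounds $\partial_du$ in the slab $\{|x_d|<R_0\}$ in terms of the energy of the slab. Green's identity bounds the weighted traces in terms of minus the same energy. Adding the two inequalities cancels the energy, and the remaining terms control $u$ locally. Finally we remove the absorption.

Sections 2 and 3 contain the whole proof.

### 1.3. Main result II: homogenization

#### 1.3.1. Statement of the result

Let $d\in\{2,3\}$ and $Y=(0,1)^d$. Let $D$ be a $C^{1,1}$ domain with $\overline D\subset B_{R_0}$ whose outward normal satisfies $x_d\nu_d\ge0$.

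Let $\widehat{\mathsf A}$ and $\widehat n$ be bounded, measurable, $Y$-periodic and independent of $y_d$. Assume that $\widehat{\mathsf A}\succeq\mathsf I$ is real and symmetric, that $\widehat{\mathsf A}_{d\ell}=0$ for $\ell<d$, and that $0<\widehat n_{\min}\le\widehat n\le1$.

For periodic $g$, write $g^\varepsilon(x):=g(x/\varepsilon)$. Let $\chi_j$ be the periodic, mean-zero $H^1$ solution of $\nabla\cdot\big(\widehat{\mathsf A}(e_j-\nabla\chi_j)\big)=0$, and set
$$\mathsf A^He_j:=\int_Y\widehat{\mathsf A}(e_j-\nabla\chi_j),\qquad n^H:=\int_Y\widehat n .$$
Let $u_\varepsilon$ and $u_0$ solve (1.1) with $F=(f,\cdot)_{B_R}$. Their coefficients in $D$ are $(\widehat{\mathsf A}^\varepsilon,\widehat n^\varepsilon)$ and $(\mathsf A^H,n^H)$, respectively, and both have coefficients $(\mathsf I,1)$ outside $D$. Finally, put
$$u_1^\varepsilon:=-\sum_j\chi_j^\varepsilon\,\partial_ju_0,\qquad M_0:=\|u_0\|_{H^2(D)}+k\|u_0\|_{H^1_k(D)}.$$

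**Theorem 1.4 (Homogenization error).** *For all $k,\varepsilon>0$, both problems are well posed, and*
$$k\|u_\varepsilon-u_0-\varepsilon u_1^\varepsilon\|_{H^1_k(D)}+k\|u_\varepsilon-u_0\|_{H^1_k(B_R\setminus\overline D)}\le C_2\,C_{\rm layer}\big((k\varepsilon)^{1/2}+k\varepsilon\big)M_0,\tag{1.6}$$
*where $C_2$ depends only on $\widehat{\mathsf A}$, $\widehat n$ and $D$. If $kR_0\ge1$, then $M_0\le C_3C^H_{\rm sol}\|f\|_{B_R}$. Here $C^H_{\rm sol}$ is the value of $C_{\rm sol}$ for the homogenized problem, and $C_3$ depends also on $R_0$.*

#### 1.3.2. Discussion of Theorem 1.4

This is [6, Theorem 1.12] without the assumption that the pattern is piecewise smooth. The dependence of $C_3$ on $R_0$ is not listed in [6]. We use it to compare the unweighted $H^2$ norm with $k$-weighted norms.

Given Theorem 1.3, the proof is the classical cutoff argument of periodic homogenization [8, 15], with the powers of $k$ tracked. It needs no boundary corrector.

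## 2. Preliminary results

Assume Condition 1.2, and put
$$a:=R_0,\qquad S:=\{|x_d|<a\},\qquad m(x):=\max\{-a,\min\{x_d,a\}\}.$$
For $v,w\in H^1(\mathbb R^d)$, let
$$q(v,w):=(\mathsf A\nabla v,\nabla w)-k^2(nv,w),\qquad q(v):=q(v,v).$$
We write $q_S(v)$ for the part of the integral $q(v)$ that lies over $S$.

### 2.1. A Rellich inequality for rough coefficients

**Lemma 2.1.** *Let $u\in H^1(\mathbb R^d)$ and $g\in L^2(\mathbb R^d)$ satisfy $q(u,w)=(g,w)$ for all $w\in H^1(\mathbb R^d)$. Then*
$$2\|\partial_du\|_S^2\le q_S(u)+2\operatorname{Re}(g,m\,\partial_du).$$

*Proof.* For $t>0$, the bi-Lipschitz map $T_t(x):=x+tm(x)e_d$ stretches $S$ vertically by the factor $1+t$ and translates the two remaining half-spaces. Let
$$u_t:=u\circ T_t^{-1}\in H^1(\mathbb R^d),\qquad J:=\int_S\mathsf A_{dd}|\partial_du|^2.$$

We change variables in $q(u_t)$. The half-spaces contribute the same amount as they do to $q(u)$. On $S$ the Jacobian is $1+t$, and the vertical derivative acquires a factor $(1+t)^{-1}$. For almost every $t$, (1.2) gives $\mathsf A\circ T_t\preceq\mathsf A$ and $n\circ T_t\ge n$. Since $\mathsf A$ is block diagonal,
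$$q(u_t)-q(u)\le(1+t)\big(q_S(u)-J\big)+\frac J{1+t}-q_S(u)=t\Big(q_S(u)-J-\frac J{1+t}\Big).\tag{2.1}$$

On the other hand, expanding the square and using the equation and (1.3) gives
$$q(u_t)-q(u)=2\operatorname{Re}q(u,u_t-u)+q(u_t-u)\ge2\operatorname{Re}(g,u_t-u)-k^2\|u_t-u\|^2.\tag{2.2}$$

As $t\downarrow0$, we have $(u_t-u)/t\to-m\,\partial_du$ in $L^2$. This is clear for $u\in C_c^\infty$. It extends to $H^1$ by density, because $T_t^{-1}$ moves points vertically by at most $ta$, so that $\|u_t-u\|\le2ta\|\partial_du\|$.

Combine (2.1) and (2.2), divide by $t$, and let $t\downarrow0$ through values for which (2.1) holds. The result is
$$-2\operatorname{Re}(g,m\,\partial_du)\le q_S(u)-2J.$$
Finally, $J\ge\|\partial_du\|_S^2$ by (1.3). ∎

### 2.2. An estimate at grazing frequencies

From now until the end of Section 3, a hat denotes the unitary Fourier transform in $x'$, with dual variable $\xi\in\mathbb R^{d-1}$. For $\mu>0$, let
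$$\kappa(\xi):=\sqrt{k^2+i\mu-|\xi|^2},\qquad \operatorname{Re}\kappa>0,\quad\operatorname{Im}\kappa>0,$$
and let $B':=\{x'\in\mathbb R^{d-1}:|x'|<2\}$.

**Lemma 2.2.** *Let $k\ge1$ and $\psi,\phi\in L^2(\mathbb R^{d-1})$, with $\psi=0$ outside $B'$. Then*
$$\int|\kappa|^{-1}|\widehat\psi|^2\,d\xi\le8\|\psi\|^2\qquad\text{and}\qquad\|\phi\|_{B'}^2\le8\int|\kappa|\,|\widehat\phi|^2\,d\xi.\tag{2.3}$$

*Proof.* For $r>0$, apply the divergence theorem to $|\widehat\psi|^2\xi/|\xi|$ on $\{|\xi|>r\}$. Since $\nabla\cdot(\xi/|\xi|)\ge0$,
$$\int_{|\xi|=r}|\widehat\psi|^2\le2\|\widehat\psi\|\,\|\nabla\widehat\psi\|=2\|\psi\|\,\|x'\psi\|\le4\|\psi\|^2.$$

Next, $|\kappa|^2\ge\big|k^2-|\xi|^2\big|\ge\big|k-|\xi|\big|$. The region $\big|k-|\xi|\big|\ge1/16$ therefore contributes at most $4\|\psi\|^2$ to the first integral in (2.3). The remaining shell contributes at most
$$4\|\psi\|^2\int_{-1/16}^{1/16}|s|^{-1/2}\,ds=4\|\psi\|^2.$$

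For the second bound, take $\psi=\mathbf 1_{B'}\phi$. Then $\|\psi\|^2=(\widehat\phi,\widehat\psi)$, and we apply the Cauchy–Schwarz inequality and the first bound. ∎

## 3. Proof of Theorem 1.3 (the well-posedness result)

### 3.1. The bound with absorption

Let $\mu>0$, and let $f\in L^2(\mathbb R^d)$ vanish outside $B_R$. There is a unique $u\in H^1(\mathbb R^d)$ such that
$$q(u,w)-i\mu(u,w)=(f,w)\qquad\text{for all }w\in H^1(\mathbb R^d).\tag{3.1}$$
Indeed, by (1.3) the form on the left becomes coercive after multiplication by $1+2ik^2/\mu$, so the Lax–Milgram lemma applies.

**Lemma 3.1.** *There is an absolute constant $C_1$ such that, if $kR\ge1$ and $0<\mu\le k^2$, then*
$$\|u\|_{H^1_k(B_R)}\le C_1(1+kR_0)\,kR^2\,\|f\|.$$

*Proof.* The statement is invariant under dilations, so we take $R=1$. Then $k\ge1$ and $a<1$. Put $X:=\|u\|_{H^1_k(B_1)}$, and let $\lesssim$ hide absolute constants only.

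*Step 1: inside the slab.* The imaginary and real parts of (3.1) with $w=u$ give
$$\mu\|u\|^2\le|(f,u)|\qquad\text{and}\qquad\|\nabla u\|^2\le k^2\|u\|^2+|(f,u)|.$$
Hence $\mu\|\nabla u\|^2\le2k^2|(f,u)|$, and so
$$\mu\|u\|\,\|\nabla u\|\le\sqrt2\,k|(f,u)|\le\sqrt2\,\|f\|X.$$
Lemma 2.1 with $g=f+i\mu u$, together with $|m|\le a$, now yields
$$2\|\partial_du\|_S^2\le q_S(u)+5a\|f\|X.\tag{3.2}$$

*Step 2: outside the slab.* Let $G(\xi):=\int_{-1}^1|\widehat f(\xi,s)|\,ds$. By the Cauchy–Schwarz inequality and Lemma 2.2,
$$\|G\|^2\le2\|f\|^2\qquad\text{and}\qquad\int|\kappa|^{-1}G^2\,d\xi\le16\|f\|^2.\tag{3.3}$$

On a slightly enlarged copy of each half-space $\{\pm x_d\ge a\}$, the equation reads $\Delta u+(k^2+i\mu)u=-f$. Thus $u$ is $H^2$ there. For almost every $\xi$, the functions $v_\pm(s):=\widehat u(\xi,\pm s)$ lie in $H^2(a,\infty)$ and satisfy $v_\pm''+\kappa^2v_\pm=-\widehat f(\xi,\pm s)$.

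Put $r_\pm:=v_\pm'-i\kappa v_\pm$, so that $r_\pm'+i\kappa r_\pm=-\widehat f(\xi,\pm s)$. Integrate this equation from infinity, and then integrate $v_\pm'-i\kappa v_\pm=r_\pm$ from $a$. Since $\operatorname{Im}\kappa>0$, we obtain, for $s\ge a$,
$$|r_\pm(s)|\le G\qquad\text{and}\qquad\big|v_\pm(s)-e^{i\kappa(s-a)}v_\pm(a)\big|\le(s-a)G.\tag{3.4}$$

Green's identity in $S$ reads
$$q_S(u)-i\mu\|u\|_S^2-i\sum_\pm\int\kappa\,|v_\pm(a)|^2\,d\xi=(f,u)_S+\sum_\pm\int r_\pm(a)\overline{v_\pm(a)}\,d\xi.$$
Define
$$N:=\sum_\pm\int|\kappa|\,|v_\pm(a)|^2\,d\xi,$$
which is finite because the traces of $u$ lie in $H^{1/2}$. Take the real part minus the imaginary part of Green's identity. Since $\operatorname{Re}\kappa+\operatorname{Im}\kappa\ge|\kappa|$, (3.3) and (3.4) give
$$q_S(u)+N\le\sqrt2\,k^{-1}\|f\|X+\sqrt2\sum_\pm\int G\,|v_\pm(a)|\,d\xi\le\sqrt2\,k^{-1}\|f\|X+\tfrac12N+32\|f\|^2.$$
Adding (3.2) cancels $q_S(u)$ and leaves
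$$\|\partial_du\|_S^2+N\lesssim(a+k^{-1})\|f\|X+\|f\|^2.\tag{3.5}$$

*Step 3: the local $L^2$ norm.* Let $a\le s\le2$. We have $|e^{i\kappa(s-a)}|\le1$, so (3.4) and the second bound in (2.3) give
$$\|u(\cdot,\pm s)\|_{B'}\le(8N)^{1/2}+2\|G\|.$$
For $|s|<a$, integration in $x_d$ gives
$$\|u(\cdot,s)\|_{B'}\le\|u(\cdot,a)\|_{B'}+(2a)^{1/2}\|\partial_du\|_S.$$
Squaring, integrating over $|s|<2$, and using (3.3) and (3.5), we find
$$\|u\|_{B_2}^2\lesssim(a+k^{-1})\|f\|X+\|f\|^2.\tag{3.6}$$

*Step 4: the gradient.* Let $\theta(x):=\min\{1,(2-|x|)_+\}$, and take the real part of (3.1) with $w=\theta^2u$. Since $\mathsf A=\mathsf I$ wherever $\nabla\theta\ne0$,
$$\big(\mathsf A\nabla(\theta u),\nabla(\theta u)\big)=\int\big(|\nabla\theta|^2+k^2n\theta^2\big)|u|^2+\operatorname{Re}(f,u).$$
By (1.3), it follows that
$$X^2\le3k^2\|u\|_{B_2}^2+k^{-1}\|f\|X.$$
With $M:=k(1+ka)\|f\|$, the bound (3.6) turns this into $X^2\lesssim MX+M^2$. Therefore $X\lesssim M$. ∎

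### 3.2. Removing the absorption

*Existence for $L^2$ data.* Extend $f\in L^2(B_R)$ by zero, and write $u_\mu$ for the solution of (3.1). Lemma 3.1 applies with $R$ replaced by any radius at least $\max\{R,1/k\}$. Along a sequence $\mu\downarrow0$, the functions $u_\mu$ therefore converge weakly in $H^1_{\rm loc}(\mathbb R^d)$. The limit $u$ satisfies (1.5) and solves $\nabla\cdot(\mathsf A\nabla u)+k^2nu=-f$.

To see that $u$ is outgoing, let $\Phi_\mu$ be the fundamental solution of $-(\Delta+k^2+i\mu)$ that decays for $\mu>0$ and is outgoing for $\mu=0$. Then
$$u_\mu=\Phi_\mu*g_\mu,\qquad g_\mu:=f+k^2(n-1)u_\mu+\nabla\cdot\big((\mathsf A-\mathsf I)\nabla u_\mu\big).$$
The $g_\mu$ are supported in $\overline{B_R}$ and converge weakly in $H^{-1}$ to some $g_0$. The Hankel-function formula for $\Phi_\mu$ shows that $\Phi_\mu\to\Phi_0$ in $C^\infty_{\rm loc}(\mathbb R^d\setminus\{0\})$. Hence $u=\Phi_0*g_0$ outside $\overline{B_R}$, and $u$ is outgoing. Green's identity in $B_R$ now gives (1.1).

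*Existence for general data.* We use the standard inequality
$$\operatorname{Re}\langle\mathrm{DtN}_k\phi,\phi\rangle_{\Gamma_R}\le0.$$
See [11, Lemma 3.3] for $d=2,3$. In any dimension it holds because the eigenvalues of $\mathrm{DtN}_k$ are logarithmic derivatives of functions $r^{1-d/2}H^{(1)}_\nu(kr)$, whose moduli decrease in $r$ [14, §13.73].

By this inequality and (1.3), the form $b_+:=b+2k^2(\cdot,\cdot)_{B_R}$ satisfies $\operatorname{Re}b_+(v,v)\ge\|v\|^2_{H^1_k(B_R)}$. Given $F$, there is thus $u_+$ with
$$b_+(u_+,\cdot)=F\qquad\text{and}\qquad\|u_+\|_{H^1_k(B_R)}\le\|F\|_*.$$
Let $\widetilde u$ be the solution constructed above for $f=2k^2u_+$, and note that $\|f\|_{B_R}\le2k\|F\|_*$. Then $u=u_++\widetilde u$ solves (1.1), and (1.5) gives $\|u\|_{H^1_k(B_R)}\le C_{\rm layer}\|F\|_*$.

*Uniqueness.* The operator defined by $b$ is a compact perturbation of the isomorphism defined by $b_+$. We have shown that it is surjective, so it is injective by the Fredholm alternative. This completes the proof of Theorem 1.3. ∎

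## 4. Proof of Theorem 1.4 (the homogenization result)

In this section, the indices $i,j,\ell$ are summed when repeated, and $\lesssim$ hides constants depending only on $\widehat{\mathsf A}$, $\widehat n$ and $D$.

### 4.1. The two problems and the cell functions

By uniqueness, the $\chi_j$ are independent of $y_d$ and $\chi_d=0$. Hence $\mathsf A^He_d$ is parallel to $e_d$. The formula
$$\mathsf A^H_{ij}=\int_Y\widehat{\mathsf A}(e_j-\nabla\chi_j)\cdot(e_i-\nabla\chi_i)$$
shows that $\mathsf A^H$ is symmetric and $\mathsf A^H\succeq\mathsf I$. Clearly $n^H\le1$. The assumption $x_d\nu_d\ge0$ says that $x_d\partial_d\mathbf 1_D\le0$ as a distribution. Both sets of coefficients therefore satisfy Condition 1.2, and Theorem 1.3 applies to both problems.

The $H^2$ regularity theorem for transmission problems across a $C^{1,1}$ interface [10, Theorem 4.20] gives
$$\|u_0\|_{H^2(D)}\le C\big(\|u_0\|_{H^1(B_{R_0})}+k^2\|u_0\|_{B_{R_0}}+\|f\|_{B_{R_0}}\big),$$
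where $C$ depends on $\mathsf A^H$, $D$ and $R_0$. We have $k\|u_0\|_{H^1_k(B_R)}\le C^H_{\rm sol}\|f\|_{B_R}$. Also $C^H_{\rm sol}\ge1$, as one sees by taking $F=b(v,\cdot)$ with $v\in C_c^\infty(B_R\setminus\overline D)$. The stated bound on $M_0$ follows.

By Meyers' theorem [12], weak solutions of $\nabla\cdot(\widehat{\mathsf A}\nabla v)=0$ lie in $W^{1,p}_{\rm loc}$ for some $p>2$. Applied to $y_j-\chi_j$, it gives $\chi_j\in W^{1,p}(Y)$. The fields
$$\gamma_j:=\widehat{\mathsf A}(e_j-\nabla\chi_j)-\mathsf A^He_j\in L^p(Y)$$
are divergence free with mean zero. Using the periodic inverse Laplacian, set
$$\sigma_{j\ell i}:=\partial_\ell\Delta^{-1}\gamma_{ji}-\partial_i\Delta^{-1}\gamma_{j\ell},\qquad\tau:=\nabla\Delta^{-1}(\widehat n-n^H).$$
Then
$$\sigma_{j\ell i}=-\sigma_{ji\ell},\qquad\partial_\ell\sigma_{j\ell i}=\gamma_{ji},\qquad\nabla\cdot\tau=\widehat n-n^H.$$

The Calderón–Zygmund estimate puts $\sigma$ and $\tau$ in $W^{1,p}(Y)$. Since $\chi_j$, $\sigma$ and $\tau$ depend on at most two variables, they are continuous and bounded. Hölder's and Sobolev's inequalities on each $\varepsilon$-cell in the $x'$ variables also give
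$$\|(\nabla\chi_j)^\varepsilon v\|\lesssim\|v\|+\varepsilon\|\nabla v\|\qquad\text{for }v\in H^1(\mathbb R^d).\tag{4.1}$$

### 4.2. The error estimate

Extend $\nabla u_0|_D$ by reflection to $U\in H^1(\mathbb R^d)$, with $k\|U\|+\|U\|_{H^1}\lesssim M_0$. Let
$$\zeta:=\big(1-\operatorname{dist}(x,\partial D)/\varepsilon\big)_+,\qquad V:=\mathbf 1_D(1-\zeta)U,\qquad E:=\big((\varepsilon/k)^{1/2}+\varepsilon\big)M_0.$$
Integrating along lines transversal to the local graphs of $\partial D$ gives
$$\|U\|^2_{\operatorname{supp}\zeta}\lesssim\varepsilon\|U\|\,\|U\|_{H^1}\lesssim E^2.$$
Since $|\nabla\zeta|\le1/\varepsilon$, it follows that
$$\|\zeta U\|+\varepsilon\|\zeta U\|_{H^1_k}+\varepsilon\|V\|_{H^1_k}\lesssim E.\tag{4.2}$$

Put $w:=u_0-\varepsilon\chi_j^\varepsilon V_j$. This function lies in $H^1(B_R)$ by (4.1), and it equals $u_0$ outside $D$. Let $b^\varepsilon$ be the form with the oscillating coefficients. The equations for $u_\varepsilon$ and $u_0$ give, for $v\in C^\infty(\overline{B_R})$,
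$$
\begin{aligned}
b^\varepsilon(w-u_\varepsilon,v)={}&\big((\widehat{\mathsf A}^\varepsilon-\mathsf A^H)\zeta U-\varepsilon\chi_j^\varepsilon\widehat{\mathsf A}^\varepsilon\nabla V_j,\nabla v\big)_D+k^2\varepsilon\big(\widehat n^\varepsilon\chi_j^\varepsilon V_j,v\big)_D\\
&+\big(\gamma_j^\varepsilon V_j,\nabla v\big)_D-k^2\big((\widehat n^\varepsilon-n^H)u_0,v\big)_D.
\end{aligned}
$$

By (4.2), the first two terms are $\lesssim E\|v\|_{H^1_k(D)}$. The same bound holds for the third term. Indeed, $V$ vanishes on $\partial D$ and $\sigma$ is antisymmetric, so integration by parts gives
$$\big(\gamma_j^\varepsilon V_j,\nabla v\big)_D=-\varepsilon\big(\sigma^\varepsilon_{j\ell i}\,\partial_\ell V_j,\partial_iv\big)_D.$$

For the fourth term, write $\widehat n^\varepsilon-n^H=\varepsilon\nabla\cdot(\tau^\varepsilon)$. Integration by parts and the trace inequality $W^{1,1}(D)\to L^1(\partial D)$ bound it by a multiple of
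$$k^2\varepsilon\|u_0\overline v\|_{W^{1,1}(D)}\lesssim\varepsilon\big(k\|u_0\|_{H^1(D)}+k^2\|u_0\|_D\big)\|v\|_{H^1_k(D)}\lesssim E\|v\|_{H^1_k(D)}.$$
Here we used $2k\le1+k^2$.

By density and Theorem 1.3,
$$\|w-u_\varepsilon\|_{H^1_k(B_R)}\lesssim C_{\rm layer}E.$$
Finally, in $D$ we have $w-u_0-\varepsilon u_1^\varepsilon=\varepsilon\chi_j^\varepsilon\zeta U_j$. The $H^1_k(D)$ norm of this function is $\lesssim E$ by (4.1) and (4.2). Since $C_{\rm layer}\ge1$ and $kE=\big((k\varepsilon)^{1/2}+k\varepsilon\big)M_0$, the bound (1.6) follows. ∎

## References

[1] S. Agmon and L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.

[2] T. Baden-Riess, *Existence, uniqueness & explicit bounds for scattering by rough surfaces*, PhD thesis, University of Reading, 2006; arXiv:1904.04011.

[3] A.-S. Bonnet-Ben Dhia and A. Tillequin, *A limiting absorption principle for scattering problems with unbounded obstacles*, Math. Methods Appl. Sci. 24 (2001), 1089–1111.

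[4] S. N. Chandler-Wilde and P. Monk, *Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces*, SIAM J. Math. Anal. 37 (2005), 598–618.

[5] S. N. Chandler-Wilde, E. A. Spence, A. Gibbs and V. P. Smyshlyaev, *High-frequency bounds for the Helmholtz equation under parabolic trapping and applications in numerical analysis*, SIAM J. Math. Anal. 52 (2020), 845–893.

[6] T. Chaumont-Frelet and E. A. Spence, *Scattering by finely-layered obstacles: frequency-explicit bounds and homogenization*, SIAM J. Math. Anal. 55 (2023); arXiv:2109.11267.

[7] I. G. Graham, O. R. Pembery and E. A. Spence, *The Helmholtz equation in heterogeneous media: a priori bounds, well-posedness, and resonances*, J. Differential Equations 266 (2019), 2869–2923.

[8] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

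[9] A. Lechleiter and S. Ritterbusch, *A variational method for wave scattering from penetrable rough layers*, IMA J. Appl. Math. 75 (2010), 366–391.

[10] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[11] J. M. Melenk and S. Sauter, *Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions*, Math. Comp. 79 (2010), 1871–1914.

[12] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189–206.

[13] X. Ros-Oton and J. Serra, *Nonexistence results for nonlocal equations with critical and supercritical nonlinearities*, Comm. Partial Differential Equations 40 (2015), 115–133.

[14] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.

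[15] V. V. Zhikov and S. E. Pastukhova, *Operator estimates in homogenization theory*, Russian Math. Surveys 71 (2016), 417–511.
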